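\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Hloc}{\HH^1_{\mathrm{loc}}}

\newtheorem{Theorem}{Theorem}
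\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp dimension bounds for Weil-Ch\^atelet divisibility in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all triples $(p,g,n)$ for which some abelian variety of dimension $g$ over a global field of characteristic $p$ has a locally trivial torsor that is not divisible by $p^n$ in the Weil-Ch\^atelet group. The same triples govern local-global divisibility of rational points. For $g\ge2$ the examples can be taken geometrically simple and principally polarized. Each of these triples with $g\ge p-1$, and so each one in characteristic $2$ or $3$, is realized by a torsor over every global field of characteristic $p$.
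\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a global field of characteristic $p>0$. For a commutative group scheme $G$ over $k$ put
\[
\Sha^1(k,G):=\ker\Big(\HH^1(k,G)\to\prod_v\HH^1(k_v,G)\Big),
\]
using flat cohomology and all places $v$. If $A$ is an abelian variety, then $\Sha(k,A):=\Sha^1(k,A)$ is its Shafarevich-Tate group. A question going back to Cassels \cite{Cassels} asks whether $\Sha(k,A)\subset m\HH^1(k,A)$ for all $m\ge1$. More generally, the \emph{local-global principle for divisibility by $m$} holds in $\HH^r(k,A)$ if every class that is divisible by $m$ over each $k_v$ is divisible by $m$ over $k$.

For number fields see \cite{DZ,CS,Creutz}. Creutz \cite{Creutz} gave counterexamples to Cassels' question over $\Q$ for every prime $m$, and sharp dimension bounds for points on tori are obtained in \cite{ACP}. We consider the case $m=p^n$. Here the principle is known to hold when
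\begin{enumerate}
\item[(1)] $r\ge2$ \cite[Lemma 5]{CV};
\item[(2)] $A$ is an elliptic curve, and $p$ is odd or $n\le2$ (\cite[Proposition 3.5]{GT}, \cite[Corollary 10]{CV}).
\end{enumerate}
In the other direction, Creutz and Voloch found elliptic curves $E$ over $k=\F_2(t)$ for which
\begin{enumerate}
\item[(3)] $\Sha(k,E)\not\subset8\HH^1(k,E)$ \cite[Theorem 1]{CV};
\item[(4)] the principle fails in $E(k)$ for $m=2^n$, $n\ge3$ \cite[Theorem 2]{CV}.
\end{enumerate}
We know of no earlier counterexample with $m=p^n$ odd, or with $m=p^n\in\{2,4\}$.

This paper treats all characteristics, dimensions and exponents. Define $g(p,n)$ by the table
\[
\begin{array}{c|ccc}
 & n=1 & n=2 & n\ge3\\ \hline
p=2 & 4 & 2 & 1\\
p\ge3 & 3 & 2 & 2
\end{array}
\]

\begin{Theorem}\label{thm:main}
Let $p$ be a prime and $g,n\ge1$. Each of the following happens for some abelian variety $A$ of dimension $g$ over some global field $k$ of characteristic $p$ if and only if $g\ge g(p,n)$:
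\begin{enumerate}
\item[(a)] $\Sha(k,A)\not\subset p^n\HH^1(k,A)$;
\item[(b)] the local-global principle for divisibility by $p^n$ fails in $\HH^1(k,A)$;
\item[(c)] the local-global principle for divisibility by $p^n$ fails in $A(k)$.
\end{enumerate}
If $g\ge\max(g(p,n),2)$, then $A$ can be taken ordinary, principally polarized, geometrically simple and non-isotrivial, and $k$ can be taken to be a finite separable extension of any given global field of characteristic $p$.
\end{Theorem}

The examples (3) and (4) correspond to the entry $1$ in the table. We can also prescribe the field.

\begin{Theorem}\label{thm:everyfield}
Let $k$ be any global field of characteristic $p$. If $g\ge\max(g(p,n),p-1)$, then there is an ordinary abelian variety $A/k$ of dimension $g$ with $\Sha(k,A)\not\subset p^n\HH^1(k,A)$. For $p\ge5$ there is an isotrivial such $A$ if and only if $g\ge p-1$.
\end{Theorem}

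\begin{Remark}
For $p=2,3$ the two theorems determine the possible pairs $(g,n)$ in Cassels' question over each individual field. For $p\ge5$ and $g(p,n)\le g<p-1$ we have not been able to decide whether (a) occurs over $\F_p(t)$.
\end{Remark}

By a criterion of Creutz and Voloch (Theorem~\ref{thm:known}), proving (a) amounts to finding a class in $\Sha^1(k,A^*[p^n])$, with $A^*$ the dual of $A$, whose image avoids the maximal divisible subgroup $\Sha(k,A^*)_{\rm div}$. For Theorem~\ref{thm:everyfield} we do this as they did, with varieties of analytic rank $0$. For Theorem~\ref{thm:main} we control neither the rank nor the finiteness of $\Sha$. Instead we deform a superspecial abelian variety to get a class that vanishes at almost all places, but whose torsor has no point over one completion. We then kill the class locally by a cyclic extension. The following theorem ensures that the torsor survives.

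\begin{Theorem}\label{thm:twist}
Let $A$ be an abelian variety over a global field $k$ of characteristic $p$, with separable closure $k_s$, such that $\#A[p](k_s)=p^{\dim A}$. Let $\tau\in\HH^1(k,A)\smallsetminus\Sha(k,A)$. Given characters $\chi_v\in\HH^1(k_v,\F_p)$ for $v$ in a finite set $S$, there is a nonzero $\chi\in\HH^1(k,\F_p)$ with these localizations such that $\tau_L\notin\Sha(L,A)_{\rm div}$, where $L/k$ is the extension cut out by $\chi$.
\end{Theorem}

This is proved in Section~\ref{sec:twist}. Cutting down the Selmer group of a twist with auxiliary ramified places is a method of Mazur and Rubin \cite{MR}. It cannot remove a class that vanishes at almost all places. For such classes we compare second descents on different twists, as Smith does in \cite{Smith}, here by means of residues of logarithmic differentials.

\section{Locally trivial classes and divisibility}

Write $\Gamma=\Gal(k_s/k)$, and $\Gamma_v$ for a decomposition group at $v$. For $f$ in a field of characteristic $p$, let $\chi_f$ be the character $\sigma\mapsto\sigma\theta-\theta$, where $\theta^p-\theta=f$. Let $\zeta$ be a primitive complex $p$-th root of unity and $\pi=\zeta-1$. We rely on the following results.

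\begin{Theorem}[Gonz\'alez-Avil\'es--Tan, Creutz--Voloch]\label{thm:known}
Let $A/k$ be an abelian variety.
\begin{enumerate}
\item $\Sha^1(k,A[p^n])\simeq\Sha^1(k,A[p^n](k_s))$.
\item If $\Sha^1(k,A[p^n])$ and $\Sha^1(k,A^*[p^n])$ vanish, then the local-global principle for divisibility by $p^n$ holds in every $\HH^r(k,A)$.
\item $\Sha(k,A)\subset p^n\HH^1(k,A)$ if and only if $\Sha^1(k,A^*[p^n])$ maps into $\Sha(k,A^*)_{\rm div}$.
\item If $\Sha^1(k,A[p^n])\ne0$, then the principle for $p^n$ fails in $A(L)$ for some finite separable $L/k$.
\end{enumerate}
\end{Theorem}

These are \cite[Main Theorem]{GT} and \cite[Lemma 5, Theorem 4, Proposition 14]{CV}.

For a finite Galois module $M$ over any field $K$, let $\Hloc(K,M)$ be the group of classes of cocycles $\xi$ with $\xi(\sigma)\in(\sigma-1)M$ for all $\sigma$, as in \cite{DZ}. Such cocycles factor through $\Gal(K(M)/K)$. By Chebotarev's theorem, $\Hloc(k,M)$ consists of the classes that vanish at almost all places.

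\begin{Lemma}\label{lem:small}
If $M$ is killed by $p^n$ and is generated as a group by fewer than $g(p,n)$ elements, then $\Hloc(k,M)=0$.
\end{Lemma}

\begin{proof}
A class in $\Hloc$ gives an affine action on $M$ in which each element has a fixed point. It suffices to find a common fixed point for a Sylow $p$-subgroup $G$ of $\Gal(k(M)/k)\subset\Aut(M)$. This is immediate if $G$ is cyclic, which leaves only $M\simeq\F_2^3$.

Choose a $G$-stable flag. By the two-dimensional case we can move the origin so that
\[
\sigma(x_1,x_2,x_3)=\big(x_1+a(\sigma)x_2+c(\sigma)x_3+u(\sigma),\ x_2+b(\sigma)x_3,\ x_3\big).
\]
Here $a,b,u$ are homomorphisms. If $b=0$, then $c$ is one too, and $u$ vanishes on $\ker a\cap\ker c$. So $u=x_2a+x_3c$ for some $x_2,x_3\in\F_2$, and $(0,x_2,x_3)$ is fixed. If $b\notin\{0,a\}$, the elements with $a(\sigma)=0$ and $b(\sigma)=1$ generate $\ker a$. Their fixed points have $x_3=0$, so $u$ vanishes on them. Thus $u=x_2a$ and $(0,x_2,0)$ is fixed. If $b=a$, then $G$ lies in a cyclic group of order $4$.
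\end{proof}

\begin{Corollary}\label{cor:holds}
Let $A/k$ have $p$-rank $f$. Suppose that $f<g(p,n)$, or that $A$ is isotrivial and $f<p-1$. Then the local-global principle for divisibility by $p^n$ holds in every $\HH^r(k,A)$. In particular $\Sha(k,A)\subset p^n\HH^1(k,A)$.
\end{Corollary}

\begin{proof}
The hypotheses also hold for $A^*$, so by Theorem~\ref{thm:known} it suffices to show $\Hloc(k,M)=0$ for $M=A[p^n](k_s)$. In the first case use Lemma~\ref{lem:small}. In the second, the geometric Galois group acts on $A[p^\infty](\bar k)$ through a finite subgroup of $\GL_f(\Z_p)$. This has order prime to $p$ because $f<p-1$. Hence $\Gal(k(M)/k)$ has cyclic Sylow $p$-subgroups.
\end{proof}

The next two lemmas prepare for the examples over a prescribed field.

\begin{Lemma}\label{lem:two}
Let $\chi,\psi\in\HH^1(k,\F_p)$ be linearly dependent over every $k_v$, and let $e\in M^\Gamma$ have order $p$. Suppose that $m_1,m_2\in M$ satisfy $\sigma m_1-m_1=\chi(\sigma)e$ for $\sigma\in\Gamma$ and $\sigma m_2-m_2=\psi(\sigma)e$ for $\sigma\in\ker\chi$. Then $\psi e\in\Sha^1(k,M)$.
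\end{Lemma}

\begin{proof}
On $\Gamma_v$, the cocycle $\psi e$ is the coboundary of $m_2$ if $\chi_v=0$, and of a multiple of $m_1$ otherwise.
\end{proof}

For an abelian variety $A'$ put $T(A')=\varprojlim A'[p^j](\bar k)$ and $U(A')=T(A')\otimes\Q$.

\begin{Lemma}\label{lem:rankzero}
Suppose $L(A'/k,1)\ne0$. Let $\Lambda\subset U=U(A')$ be a $\Gamma$-stable lattice and $M=p^{-n}\Lambda/\Lambda$. If some $\xi\in\Sha^1(k,M)$ is nonzero in $\HH^1(k,U/\Lambda)$, then $\Sha(k,A)\not\subset p^n\HH^1(k,A)$ for some $A$ isogenous to $A'$.
\end{Lemma}

\begin{proof}
The Frobenius isogeny $A'\to A'^{(p^j)}$ is an isomorphism on $T$, and the $p^j$-torsion points of its target are separable. Scale $\Lambda$ so that $p^j\Lambda\subset T(A')\subset\Lambda$ for some $j$. Divide $A'^{(p^j)}$ by the \'etale subgroup $\Lambda/T(A')$ and apply Frobenius $n$ more times. This gives $B$ isogenous to $A'$ with $T(B)=\Lambda$ and $B[p^n](k_s)=M$.

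The rank of $B(k)$ is at most the analytic rank, and $\Sha(k,B)$ is finite when they agree \cite{KT}. So $B(k)$ and $\Sha(k,B)$ are finite. If $\xi$ were the coboundary of $P\in B(k_s)$, then $p^nP\in B(k)$, so $P$ would be torsion. Its $p$-primary part would then trivialize $\xi$ in $U/\Lambda$. Hence $\xi$ has nonzero image in $\Sha(k,B)$, and Theorem~\ref{thm:known}(3) applies to $A=B^*$.
\end{proof}

\section{Examples}

We begin over $k=\F_q(t)$, where $q$ is any power of $p$. Let $\deg:\Gamma\to\hat\Z$ describe the action on $\bar\F_q$, and let $\psi_0$ be its reduction modulo $p$.

\begin{Proposition}\label{prop:iso}
Let $(p,g,n)$ be $(2,1,3)$, $(2,2,2)$, $(3,2,2)$, or $(p,p-1,1)$ with $p\ge5$. There is an ordinary isotrivial $A/\F_q(t)$ of dimension $g$ with $\Sha(k,A)\not\subset p^n\HH^1(k,A)$.
\end{Proposition}

\begin{proof}
For odd $p$ put $\beta=\zeta+\zeta^{-1}-1=1+\zeta^{-1}\pi^2$. For $(2,2,2)$ put $\beta=\sqrt5$. For $(2,1,3)$ put $\beta=-1,1,-3$ according as $q=2$, $q=4$, $q\ge8$. Let $R=\Z_p[\zeta]$, except that $R=\Z_2[(1+\sqrt5)/2]$ when $\beta=\sqrt5$. Let $\alpha\in R$ be the unit root of $X^2-\beta X+q$. From $\alpha=\beta-q/\alpha$ we find that $\alpha\equiv\sqrt5-q\pmod4$ when $\beta=\sqrt5$, and that $\alpha-1\in\pi^2R^\times$ otherwise. (For $q=3$ one has $\alpha\equiv4\pmod 9$.) In all cases
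\begin{equation}\label{eq:alpha}
\alpha\in1+\pi R,\qquad \alpha\notin\langle\zeta\rangle(1+p^nR).
\end{equation}

The conjugates of $\beta$ are real, of absolute value less than $2\sqrt q$. Honda-Tate theory gives an ordinary $A_1/\F_q$ of dimension $[\Q(\beta):\Q]$ with Frobenius $\alpha$. Put $A_2=A_1$ if $p=2$. For odd $p$, an embedding $\Q(\zeta)\subset M_2(\Q(\beta))$ gives an action of $\Z[\zeta]$ on some $A_2$ isogenous to $A_1^2$. Then $\dim A_2=g$, the field $\Q(\zeta,\alpha)$ of degree $2g$ acts on $A_2$ up to isogeny, and $U(A_2)\simeq R[1/p]$.

Let $v$ be the place given by an irreducible $P\in\F_q[t]$ of degree $p$, and let $\chi=\chi_{1/P}$. It is ramified exactly at $v$. The $L$-function of $\zeta^\chi$ is a polynomial, and its Euler product gives
\[
L(\chi,X)\equiv\frac{1-X^p}{(1-X)(1-qX)}\equiv(1-X)^{p-1}\pmod\pi .
\]
So it has only $p-1$ unit roots and cannot vanish at all $p$ numbers $\zeta^j/\alpha$. Since $L(\chi+j\psi_0,X)=L(\chi,\zeta^jX)$, we may add a multiple of $\psi_0$ to $\chi$ and assume $L(\chi,1/\alpha)\ne0$.

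Let $A'/k$ be the twist of $A_2$ by $\zeta^\chi$. Then $L(A',1)$ is the norm from $\Q(\zeta,\alpha)$ of $L(\chi,\alpha/q)$. This number is conjugate to $L(\chi,1/\alpha)$, so $L(A',1)\ne0$.

Take $\Lambda=R$, on which $\sigma$ acts as $\zeta^{\chi(\sigma)}\alpha^{\deg\sigma}$. Let $e\ne0$ lie in the minimal nonzero $R$-submodule of $M=p^{-n}R/R$, and put $\xi=\psi_0e$. If $\psi_0(\sigma)\neq0$, then $(\sigma-1)M\ne0$ by \eqref{eq:alpha}, so it contains $e$. Hence $\xi$ vanishes at the places other than $v$, where $M$ and $\xi$ are unramified. It vanishes at $v$ because $p$ divides the degree of $v$.

Suppose $\xi$ is the coboundary of $m\in U/\Lambda$. Inertia at $v$ gives $\pi m=0$, so $m$ is invariant by \eqref{eq:alpha}. This is absurd, so Lemma~\ref{lem:rankzero} applies.
\end{proof}

\begin{Remark}
For $q=2$ and $g=1$ we have $L(\chi_{1/P},X)=1-X+2X^2$, and the proof gives $\Sha(k,E)\not\subset8\HH^1(k,E)$ for $E:y^2+xy=x^3+x^2/(t^2+t+1)+1$. Thus \cite[Proposition 20]{CV}, which excludes isotrivial examples over $\F_2(t)$, is incorrect as stated. Its proof takes a ramified place to be inert in a constant extension, which fails for places of even degree. We do not use that proposition.
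\end{Remark}

\begin{Proposition}\label{prop:small}
Let $(p,g)$ be $(2,4)$ or $(3,3)$. There is an ordinary $A/\F_q(t)$ of dimension $g$ with $\Sha(k,A)\not\subset p\HH^1(k,A)$.
\end{Proposition}

\begin{proof}
In both cases we apply Lemmas~\ref{lem:two} and~\ref{lem:rankzero}.

\emph{The case $p=2$.} Put $\chi=\chi_t$ and $\psi=\chi_{1/t}$. Each is locally trivial where the other ramifies, so they are everywhere locally dependent. Choose an elliptic curve $E/\F_q$ of trace $\pm1$ with $\#E(\F_q)\equiv2\pmod4$. Its unit root $\alpha$ is $3$ modulo $4$. Let $A'$ be the product of the quadratic twists of $E$ by $0,\chi,\psi,\chi+\psi$. The double covers given by $\chi$ and $\psi$ are rational. The cover $y^2+y=t+1/t$ has genus one and four points over $\F_2$, so it is not $\F_q$-isogenous to $E$. Therefore $L(A',1)\neq0$.

In $U=\Q_2^4$ take $\Lambda=\{z\in\Z_2^4:z_1+z_2\equiv z_1+z_3+z_4\equiv0\pmod 2\}$. Identify $M$ with $\Lambda/2\Lambda$, and its subgroup $2\Z_2^4/2\Lambda$ with $\F_2^2$ by $2y\mapsto(y_1+y_2,\,y_1+y_3+y_4)$. For $z\in M$ we get
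\begin{equation}\label{eq:four}
\sigma z-z=\big(\chi(\sigma)z_1,\ \chi(\sigma)(z_1+z_3)+\psi(\sigma)z_1\big).
\end{equation}
Lemma~\ref{lem:two} applies with $e=(0,1)$, $m_1=(0,0,1,1)$ and $m_2=(1,1,0,1)$. Suppose $\psi e$ is the coboundary of $m\in U/\Lambda$. An element of $\ker\chi\cap\ker\psi$ of degree $1$ gives $(\alpha-1)m=0$, so $m\in M$. This contradicts \eqref{eq:four}.

\emph{The case $p=3$.} Let $E$ be $y^2=x^3+x^2-t$. It has discriminant $t$ and additive reduction at $\infty$. As $x$ and $y$ determine $t$, this equation has $Q^2$ solutions $(x,y,t)$ over each $\F_Q$. So $L(E,s)=1$. The point $(t^{1/3},t^{1/3})$ has order $3$, so $\Gamma$ acts on $T(E)/9$ by $1+3\psi'$ for some $\psi'\in\HH^1(k,\F_3)$.

The $y$-coordinates of the three points of $E$ on a line of slope $\lambda$ sum to $\lambda^3-\lambda$. So at a good place $w$, the map $\Tr\circ\, y:E(\F_w)\to\F_3$ is a homomorphism (cf.\ \cite{Voloch}). If $\Tr t(w)\ne0$, the point of order $3$ is therefore not in $3E(\F_w)$. By Chebotarev's theorem $\ker\psi'\subset\ker\chi_t$, and so $\psi'=\pm\chi_t$.

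Take $A_2$, $R$ and $\alpha$ from the case $(3,2,2)$ of Proposition~\ref{prop:iso}, so that $\alpha\equiv1+3c\pmod9$ with $c=\pm1$. Then $\psi:=c\psi_0-\psi'$ equals $\pm\chi_{t-t_0}$ for some $t_0\in\F_q$. Put $\chi=\chi_{1/(t-t_0)}$. Again $\chi$ and $\psi$ are everywhere locally dependent. Let $A'$ be the product of $E$ and the twist of $A_2$ by $\zeta^\chi$. As $L(\chi,X)=1$, we have $L(A',s)=1$.

Take $\Lambda=\{(x,y)\in\Z_3\times R:x\equiv y\pmod\pi\}$. Lemma~\ref{lem:two} applies with $e=(0,1)\equiv(-1,0)$, $m_1=(0,1/\pi)$ and $m_2=(1/3,1/3)$. Suppose $\psi e$ is the coboundary of $(x,y)\in U/\Lambda$. This element is invariant modulo $\Z_3\times R$, so $3x\in\Z_3$ and $\pi y\in R$. Then $\psi$, and hence $\psi_0$, is a combination of $\psi'$ and $\chi$. But every nonzero such combination is ramified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:everyfield}]
A counterexample remains one when $n$ is increased or when $A$ is multiplied by a constant ordinary elliptic curve. So the two propositions give all required examples over $\F_q(t)$, where $\F_q$ is the constant field of $k$. By Riemann-Roch we can choose $t\in k$ with $d=[k:\F_q(t)]$ prime to $p$. If $\tau\in\Sha(\F_q(t),A)$ becomes divisible by $p^n$ over $k$, then corestriction shows that $d\tau$, and hence $\tau$, is divisible by $p^n$. The necessity of $g\ge p-1$ for isotrivial $A$ is Corollary~\ref{cor:holds}.
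\end{proof}

We turn to the examples of least dimension, which we first construct locally. Let $\calO=\F_q[[u]]$ with $\F_q\supset\F_{p^2}$, and let $K$ be its fraction field. Write $W_n$ for the Witt vectors of length $n$, with the usual operators $F$ and $V$, and $[H]$ for the entrywise Teichm\"uller lift of a matrix $H$.

\begin{Lemma}\label{lem:display}
Let $H\in M_g(u\calO)$ with $\det H\ne0$. Suppose $JH$ is symmetric for some symmetric permutation matrix $J$. Define $\Phi=F-[H]+V$ on $W_n^g$. There is an ordinary principally polarized $B/K$ of dimension $g$, with good supersingular reduction, such that for $A=B^{(p^n)}$ the following hold.
\begin{enumerate}
\item $M:=A[p^n](K_s)$ is isomorphic to the kernel of $\Phi$ on $W_n(K_s)^g$.
\item Let $w\in W_n(K)^g$. If the $M$-torsor $\Phi(x)=w$ has trivial image in $\HH^1(K,A)$, then $w\in W_n(\calO)^g+\Phi(W_n(K)^g)$.
\end{enumerate}
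\end{Lemma}

\begin{proof}
Let $E/\F_p$ be an elliptic curve of trace $0$, and give $E^g$ the product polarization. Its covariant Dieudonn\'e module has a basis $e_i,Fe_i$ with $Fe_i=-Ve_i$, $\langle e_i,e_j\rangle=0$ and $\langle e_i,Fe_j\rangle=\lambda\delta_{ij}$, where $\lambda\in\Z_p^\times$. Changing the $e_i$ by $c\in\GL_g(W(\F_{p^2}))$ preserves the first two relations and replaces the last matrix by $\lambda c\bar c^{\,t}$. Unimodular Hermitian forms of given rank over $W(\F_{p^2})$ are all equivalent, so we may assume this matrix is $J$.

Then $(e,JFe)$ is a symplectic basis, with display matrix $\left(\begin{smallmatrix}0&-J\\J&0\end{smallmatrix}\right)$. For any symmetric $Z\in M_g(u\calO)$, the display $\left(\begin{smallmatrix}[Z]J&-J\\J&0\end{smallmatrix}\right)$ defines a deformation of the principally quasi-polarized $p$-divisible group over $\calO$ \cite[(1.12)--(1.15)]{Oort}. Take $Z=JH$. By the theorems of Serre-Tate and Grothendieck we get a principally polarized abelian scheme $\mathcal B/\calO$. The Cartier module of its formal group $\hat{\mathcal B}$ is presented by the display equations \cite{Norman,Zink}, which reduce to $Fe=[H]e-Ve$.

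The Cartier module of $\hat{\mathbb G}_m$ is $W$. So by Cartier theory the dual $\underline{\rm Hom}(\hat{\mathcal B},\hat{\mathbb G}_m)$ is the kernel of $F-[H]+V$ on $W^g$, and the Cartier dual of $\hat{\mathcal B}[F^n]$ is the cokernel of the $n$-fold Verschiebung of this group scheme. The $j$-th Witt coordinate of $Fx-[H]x+Vx$ is $x_j^{(p)}-H^{(p^j)}x_j$ plus a polynomial in the earlier coordinates. So this map and its Frobenius twists are faithfully flat, and the snake lemma identifies that cokernel with $\mathcal M:=\ker(\Phi\mid W_n^g)$. The polarization now gives
\[
\mathcal M\simeq\ker(V^n:\mathcal B^{(p^n)}\to\mathcal B).
\]
As $\det H\ne0$, the generic fibre of $\mathcal M$ is \'etale. So $B=\mathcal B_K$ is ordinary and (1) holds.

A class that dies in $\HH^1(K,A)$ comes from $B(K)=\mathcal B(\calO)$, hence from $\HH^1(\calO,\mathcal M)$. Since $\HH^1(\calO,W_n)=0$, this group is $W_n(\calO)^g/\Phi(W_n(\calO)^g)$. This proves (2).
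\end{proof}

Modules of small rank with $\Hloc\neq0$ were found by Dvornicich and Zannier \cite{DZ}. We need to realize such modules so that the resulting torsor has no local point.

\begin{Proposition}\label{prop:local}
Let $n\in\{1,2\}$ and $g\ge g(p,n)$. One can choose $H$ in Lemma~\ref{lem:display} so that
\begin{enumerate}
\item[$(*)$] some $\xi\in\Hloc(K,M)$ has nonzero image in $\HH^1(K,A)$ and is killed by a cyclic extension of $K$ of degree $p$ contained in $K(M)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Adding diagonal blocks $(u)$ to $H$ adds direct summands to $\Phi$. So it suffices to treat $g=g(p,n)$, using the criterion of Lemma~\ref{lem:display}(2).

\emph{The case $n=1$.} Put $d=g-1$, so that $d=2$ for odd $p$ and $d=3$ for $p=2$. Put $r=p^2$, $c=(p-1)r-1$ and $a=u^{-c}$. Then
\begin{equation}\label{eq:ineq1}
c+r<pr<dc,\qquad p\nmid dc .
\end{equation}
Identify $K^g$ with $K[\eps]/(\eps^{d+1})$, and let $H$ be multiplication by $u^{(p-1)r}(1+a\eps)$. This is a Toeplitz matrix with entries in $u\calO$, so we may take $J$ antidiagonal. With $x=u^rz$ we have
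\[
\Phi(x)=u^{pr}\big(z^{(p)}-(1+a\eps)z\big),
\]
where $z^{(p)}$ is obtained by raising the coefficients to the power $p$. Thus $M$ is free of rank one over $\F_p[\eps]/(\eps^{d+1})$, generated by a unit $y$ with $y^{(p)}=(1+a\eps)y$.

Let $\ell(z)$ be the coefficient of $\eps^d$ in $\eps z^{-1}\,\partial z/\partial\eps$. This is a homomorphism on units, so
\[
\ell(y)^p-\ell(y)=\ell(1+a\eps)=\pm a^d .
\]
Hence $\psi=\chi_{a^d}$ factors through $\Gal(K(M)/K)$. Put $\xi=\psi\eps^d$. If $\psi(\sigma)\ne0$, then $(\sigma-1)M$ is a nonzero submodule and so contains $\eps^d$. Thus $\xi\in\Hloc(K,M)$, and it is killed by the extension cut out by $\psi$.

The class $\xi$ is that of the equation $z^{(p)}-(1+a\eps)z=a^d\eps^d$. If it died in $\HH^1(K,A)$, this equation would have a solution $z=\sum z_i\eps^i$ over $K$ modulo $u^{-pr}\calO[\eps]$. For $i<d$ this says $z_i^p-z_i-az_{i-1}\in u^{-pr}\calO$, where $z_{-1}=0$. By induction and \eqref{eq:ineq1} we get $z_i\in u^{-r}\calO$. The last coefficient then gives $z_d^p-z_d-a^d\in u^{-pr}\calO$. This is impossible, since $a^d$ has a pole of order greater than $pr$ and prime to $p$.

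\emph{The case $n=2$.} Put $r=p+1$, $s=p$, $h_1=u^{pr-s}$, $h_2=u^{ps-r}$ and $H=\left(\begin{smallmatrix}0&h_1\\h_2&0\end{smallmatrix}\right)$, with $J$ antidiagonal. In Witt coordinates $(x_0,x_1),(y_0,y_1)$ the module $M$ is given by
\[
x_0^p=h_1y_0,\quad y_0^p=h_2x_0,\quad x_1^p+x_0=h_1^py_1,\quad y_1^p+y_0=h_2^px_1 .
\]
Write $x_1=u^{pr}X$, $y_1=u^{ps}Y$, $a=-u^{-(p^2-1)r}$ and $b=-u^{-(p^2-1)s}$. The equations become
\[
(x_0,y_0)=(\lambda u^r,\lambda^pu^s),\quad X^p-Y=\lambda a,\quad Y^p-X=\lambda^pb\qquad(\lambda\in\F_{p^2}).
\]
Let $M_1=\{(X,Y)=(\gamma,\gamma^p):\gamma\in\F_{p^2}\}$ be the subgroup $\lambda=0$. Fix a solution $(X_0,Y_0)$ with $\lambda=1$. Then $\sigma$ moves it by $(\gamma(\sigma),\gamma(\sigma)^p)$ for a homomorphism $\gamma$ to $\F_{p^2}$. For general $\lambda$ a solution is $(\lambda^pX_0,\lambda Y_0)$. So the action on $M$ has kernel $\ker\gamma$, and $(\sigma-1)M=M_1$ whenever $\gamma(\sigma)\ne0$.

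It follows that $\xi(\sigma)=(\gamma(\sigma)^p,\gamma(\sigma))\in M_1$ defines a class in $\Hloc(K,M)$. It is the class of the equations $X^p-Y=b$, $Y^p-X=a$ with $x_0=y_0=0$, since these are solved by $(Y_0,X_0)$.

Suppose $\xi$ dies in $\HH^1(K,A)$. Then the corresponding equation $\Phi(x,y)=w$ has a solution over $K$ modulo $W_2(\calO)^2$. Its first coordinates satisfy $x_0^p-h_1y_0,\ y_0^p-h_2x_0\in\calO$, so $x_0,y_0\in\calO$. Subtracting $([x_0],[y_0])$, we may assume $x_0=y_0=0$. We obtain $X,Y\in K$ with
\[
X^p-Y-b\in u^{-p^2r}\calO,\qquad Y^p-X-a\in u^{-p^2s}\calO .
\]
Both $X^p-Y$ and $Y^p-X$ have poles of order at most $p^2r$, so $X$ and $Y$ have poles of order at most $pr$. Then $Y^p-a$ has a pole of order at most $\max(pr,p^2s)<(p^2-1)r$. This is impossible, as the pole order $(p^2-1)r$ of $a$ is prime to $p$.

In particular $\gamma\ne0$. Any subgroup of index $p$ in $\Gal(K(M)/K)\subset\F_{p^2}$ is cyclic, so $\xi$ vanishes on it.
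\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Corollary~\ref{cor:holds}. Clearly (a) implies (b). By Theorem~\ref{thm:known}(3),(4), it also implies (c) for $A^*$ over a finite separable extension. Property (a) persists when $n$ increases, and Theorem~\ref{thm:everyfield} covers $g=1$. So it remains to prove (a), with the additional properties, for $n\in\{1,2\}$ and $g\ge g(p,n)$.

Let $k_0$ be the given field. Let $\calA$ be the moduli scheme of principally polarized abelian varieties of dimension $g$ with symplectic level $\ell$ structure, for an odd prime $\ell\ne p$. It is smooth and geometrically connected over any finite field containing $\F_p(\mu_\ell)$ \cite{FC}. Enlarge the constant field $\F_q$ of $k_0$ so that the following hold: $k_0$ has two places $v,v'$ of degree one; the variety $B$ of Proposition~\ref{prop:local} gives a point $x\in\calA(K)$, where $K=k_{0,v}$; and some $x'\in\calA(\F_q)$ is geometrically simple. The last condition can be met because geometrically simple abelian varieties of every dimension exist over $\bar\F_p$ \cite{HZ}.

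We claim that $(*)$ holds on a neighbourhood of $x$ in $\calA(K)$. Over the ordinary locus of $\calA_K$, the isomorphisms from $M$ to the universal $\ker V^n$ form a finite \'etale scheme $Y$, which has a $K$-point above $x$. Over $Y$ the class $\xi$ defines a torsor under the universal $B^{(p^n)}$. This torsor is proper over $Y$ and $K$ is locally compact. So the points of $Y(K)$ whose fibre has no $K$-point form an open set. The claim follows because $Y(K)\to\calA(K)$ is open.

Let $\Omega_v$ be such a neighbourhood, consisting of integral points with the same reduction as $x$. Let $\Omega_{v'}\subset\calA(k_{0,v'})$ be the set of integral points reducing to $x'$. Moret-Bailly's theorem \cite[Th\'eor\`eme 1.3]{MB} applies to nonempty open sets of local points, at finitely many places, on a smooth geometrically connected variety. It gives a finite separable $k/k_0$ in which $v$ and $v'$ split completely, and a point of $\calA(k)$ lying in $\Omega_v$ and $\Omega_{v'}$ at the places above them.

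Let $B/k$ now be the corresponding abelian variety, $A=B^{(p^n)}$ and $M=A[p^n](k_s)$. Then $A$ is ordinary and principally polarized. It has a geometrically simple reduction, so it is geometrically simple. It has a supersingular reduction, so it is not isotrivial.

Replace $k$ by the decomposition field in $k(M)$ of a place above $v$. Then $\Gal(k(M)/k)=\Gal(K(M)/K)$. So $(*)$ gives a class $\xi\in\Hloc(k,M)$ whose image $\tau\in\HH^1(k,A)$ is not in $\Sha(k,A)$, and a character $\psi\in\HH^1(k,\F_p)$ on whose kernel $\xi$ is trivial. Apply Theorem~\ref{thm:twist} with $\chi_w=\psi_w$ at the finitely many places $w$ where $\xi$ is nonzero. Over the resulting field $L$ we have $\xi_L\in\Sha^1(L,M)$ and $\tau_L\notin\Sha(L,A)_{\rm div}$. As $A\simeq A^*$, Theorem~\ref{thm:known}(3) gives $\Sha(L,A)\not\subset p^n\HH^1(L,A)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:twist}}\label{sec:twist}

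Keep the hypotheses of the theorem. For a global or local character $\chi$ with values in $\F_p$, let $A_\chi$ be the twist of $A\otimes\Z[\zeta]$ by $\zeta^\chi$ \cite{MRS}. We identify $A_\chi[\pi]$ with $A[p]$, so that there is an exact sequence
\begin{equation}\label{eq:ext}
0\to A[p]\to A_\chi[\pi^2]\stackrel{\pi}\to A[p]\to0 .
\end{equation}
Since $\zeta^j\equiv1+j\pi\pmod{\pi^2}$, its connecting maps satisfy $\delta_\chi=\delta_0+\chi\cup(\cdot)$. We will prove the following.

\begin{Proposition}\label{prop:selmer}
Let $\Sigma$ be a finite set of nonzero classes in $\HH^1(k,A[p])$. There is a nonzero $\chi\in\HH^1(k,\F_p)$, with the given localizations on $S$, such that no element of $\Sigma$ lifts along \eqref{eq:ext} to the Selmer group $\Sel^{\pi^2}(A_\chi)$.
\end{Proposition}

To deduce the theorem, let $\Sigma$ be the preimage of $\tau+\Sha(k,A)$ in $\HH^1(k,A[p])$. It does not contain $0$. It is empty or a coset of the $p$-Selmer group, which is finite \cite{Milne}. Take $\chi$ as in the proposition. If $\sigma$ generates $C=\Gal(L/k)$, the sublattice $\Z[C]^C\oplus(\sigma-1)\Z[C]$ has index $p$ in $\Z[C]$. It gives an isogeny $A\times A_\chi\to\Res_{L/k}A$ whose kernel projects isomorphically to both $A[p]$ and $A_\chi[\pi]$. The resulting identification agrees with ours up to a scalar.

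Isogenies are surjective on $\Sha_{\rm div}$. So if $\tau_L\in\Sha(L,A)_{\rm div}$, there is $(\tau_1,\tau_2)\in\Sha(k,A\times A_\chi)_{\rm div}$ such that $(\tau-\tau_1,-\tau_2)$ comes from the kernel. This gives $\eta\in\Sigma$ whose image in $\HH^1(k,A_\chi)$ lies in $\Sha(k,A_\chi)_{\rm div}\subset\pi\Sha(k,A_\chi)$. By the Kummer sequences for $\pi$ and $\pi^2$, such an $\eta$ lifts to $\Sel^{\pi^2}(A_\chi)$, a contradiction.

Before proving the proposition we describe the local conditions. Put $N=A[p](k_s)$. The hypothesis says that $A$ is ordinary and $A[p]=N\oplus A[p]^0$, with $A[p]^0$ a twist of $\mu_p^{\dim A}$. Put $N_\chi=A_\chi[\pi^2](\bar k)$, an extension of $N$ by $N$. Its underlying group does not depend on $\chi$, and $\sigma$ acts by
\begin{equation}\label{eq:action}
\sigma_\chi y=\sigma_0y+\chi(\sigma)\,\sigma(\pi y).
\end{equation}
For a place $w$, let $\calK_w\subset\HH^1(k_w,N_\chi)$ consist of the classes $\sigma\mapsto\sigma Q-Q$, where $Q\in A_\chi(\bar k_w)$ and $\pi^2Q\in A_\chi(k_w)$. Let $\calL_w$ be its preimage in $\HH^1(k_w,N)$. Both groups depend only on $\chi_w$.

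\begin{Lemma}\label{lem:conditions}
The group $\calL_w$ is finite and contains $\pi\calK_w$. Suppose $A$ has good ordinary reduction at $w$.
\begin{enumerate}
\item If $\chi_w$ is unramified, then so are $N_\chi$ and all classes in $\calK_w$ and $\calL_w$.
\item If $\chi_w$ is ramified, then $\calL_w=\delta_\chi(N^{\Gamma_w})$, and it contains no nonzero unramified class.
\end{enumerate}
\end{Lemma}

\begin{proof}
The surjection $A_\chi(k_w)\to\calK_w$ kills the image of the $k_w$-points under the \'etale isogeny $A_\chi/A_\chi[\pi^2]^0\to A_\chi$. That image is open in a compact group, so $\calK_w$ and $\calL_w$ are finite. Replacing $Q$ by $\pi Q$ gives $\pi\calK_w\subset\calL_w$.

At a good ordinary place, reduction $A_\chi(\bar k_w)\to A(\bar\F_w)\otimes\Z[\zeta]$ is bijective on $p$-power torsion, and inertia acts on the target by $\zeta^\chi$. So the class attached to $P=\pi^2Q$ depends only on the reduction of $P$, and (1) follows.

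In case (2), the reduction of $P$ is fixed by inertia and so killed by $\pi$. Hence it is the reduction of some $m\in N^{\Gamma_w}$. The class of $P$ then maps under $\pi$ to $\delta_\chi(m)$, whose restriction to inertia is $\chi m$. Thus $\pi$ is injective on $\calK_w$. It follows that $\calL_w$ is the kernel of $\HH^1(k_w,N)\to\HH^1(k_w,N_\chi)$, which is $\delta_\chi(N^{\Gamma_w})$. Its nonzero elements are ramified.
\end{proof}

We also need a reciprocity law. Let $D=N\otimes_{\F_p}k_s$, let $\varphi$ be the $p$-th power map on the second factor, and put $D_w=D^\Gamma\otimes_kk_w$. By Hilbert's Theorem 90,
\[
\HH^1(k_w,N)=D_w/(\varphi-1)D_w,
\]
the cocycle $\sigma z-z$ corresponding to $\varphi z-z$, and likewise over $k$. The subgroup $(\varphi-1)D_w$ is open because $\varphi-1$ is \'etale. For $m\in N^{\Gamma_w}$, the class $\chi_f\cup m$ is represented by $fm$.

By a \emph{form} we mean a $\Gamma$-equivariant homomorphism $\omega:N\to\dlog(k_s^\times)\subset\Omega^1_{k_s}$, extended $k_s$-linearly to $D$. Write $\res_w$ for the residue at $w$ followed by the trace to $\F_p$. The Cartier operator takes $\omega(\varphi z)$ to $\omega(z)$ and preserves $\res_w$. So
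\[
\langle b,\omega\rangle_w:=\res_w\omega(b)\qquad(b\in D_w)
\]
is well defined on $\HH^1(k_w,N)$. For a global class these numbers sum to zero, by the residue theorem. If $N$ is unramified and the values of $\omega$ on $N$ are regular above $w$, then $\omega$ is orthogonal to the unramified classes, since these have integral representatives.

\begin{proof}[Proof of Proposition~\ref{prop:selmer}]
We may enlarge $S$, choosing $\chi_w$ at the new places as we please. So assume that some $\chi_v$ is nonzero and that $A$ has good ordinary reduction outside $S$. For $\eta\in\Sigma$ let $\eta^e$ be its component in $\HH^1(k,N)$. If $\eta$ lifts to the Selmer group, then $\eta^e$ lifts to a class of $\HH^1(k,N_\chi)$ lying in every $\calK_w$. We call a class with the latter property \emph{$\chi$-liftable}.

\smallskip
\emph{Step 1: local obstructions.} Suppose $\eta^e\notin\Hloc(k,N)$. Add to $S$ a new place $w$ at which $\eta^e$ is unramified and nonzero, and take $\chi_w$ ramified. By Lemma~\ref{lem:conditions}, $\eta^e$ is not $\chi$-liftable.

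Suppose $\eta^e=0$. Let $k'/k$ be a finite Galois extension over which $A[p]^0$ is a power of $\mu_p$, and let $w\notin S$ split completely in $k'$. The class $\eta$ stays nonzero over $k'$, because $A[p]^0(k')=0$. It stays nonzero over $k_w$, because an element of $k'$ that is a $p$-th power in a completion is a $p$-th power in $k'$. By local class field theory $\chi_w\cup\eta_w\ne0$ for some $\chi_w$. Either this character or the zero character gives $\delta_\chi(\eta_w)\ne0$. Add $w$ to $S$ with that choice, so that $\eta$ does not lift.

The remaining $\eta^e$ form a finite set $\Xi$ of nonzero classes in $\Hloc(k,N)$. We must find $\chi$ for which none is $\chi$-liftable. Write each $\xi\in\Xi$ as $\xi(\sigma)=\sigma x_\xi-x_\xi$ with $x_\xi\in D$, and put $d_\xi=\varphi x_\xi-x_\xi\in D^\Gamma$. Let $k''/k$ be a finite Galois extension over which the elements of $N$ and all $x_\xi$ are defined. Enlarge $S$ so that, outside $S$, $k''/k$ is unramified and the $x_\xi$ are integral.

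\smallskip
\emph{Step 2: auxiliary forms.} Fix $s\ge1$ with $p^s>\#\Xi$. We construct forms $\omega_1,\dots,\omega_s$ such that
\begin{enumerate}
\item[(i)] the map $N^s\to\Omega^1_{k''}$, $(m_i)\mapsto\sum\omega_i(m_i)$, is injective;
\item[(ii)] each $\omega_i$ is orthogonal to $\calL_v$ for all $v\in S$.
\end{enumerate}
Embed $N^s$ in a free $\F_p[\Gal(k''/k)]$-module with finite basis $(e_j)$. Choose distinct places $v_j\notin S$ that split completely in $k''$. Choose $y_j\in k''$ close to $1$ above $S$, with a simple zero at one place above $v_j$, and a unit at all other places above the chosen ones. The equivariant map $e_j\mapsto\dlog y_j$ is injective, as its residues show. This gives (i). The groups $\calL_v$ are finite, so (ii) holds once the $y_j$ are close enough to $1$.

Let $w\notin S$ be a place above which some $\omega_i(m)$ has a pole. By (i), the functionals $f\mapsto\res_wf\omega_i(m)$ on $k_w$ are linearly independent as $i$ varies and $m$ runs over a basis of $N^{\Gamma_w}$. So the equations
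\[
\langle\delta_0(m),\omega_i\rangle_w+\res_wf\omega_i(m)=0\qquad(m\in N^{\Gamma_w},\ 1\le i\le s)
\]
define a coset of a subgroup of finite index in the infinite group $\HH^1(k_w,\F_p)$ of characters $\chi_f$. Choose a ramified $\chi_w$ in this coset and add $w$ to $S$. Then (ii) still holds, by Lemma~\ref{lem:conditions}(2). After doing this for all such $w$, the $\omega_i$ are regular outside $S$. The set $S$ is now fixed.

\smallskip
\emph{Step 3: a family of characters.} Choose $w_0\notin S$ split completely in $k''$, and view $k''\subset k_{w_0}$. Choose $\nu\ge1$ such that $ad_\xi\in(\varphi-1)D_v$ whenever $v\in S$, $\xi\in\Xi$ and $a\in k_v$ has $v(a)\ge\nu$. Let $I$ be the group of $h\in k$ that are integral away from $w_0$ and have $v(h)\ge\nu$ for all $v\in S$. For $h\in I$ the character $\chi_h$ is trivial on $S$. For $\alpha\in\Omega^1_{k_{w_0}}$, we have
\begin{equation}\label{eq:serre}
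\res_{w_0}(h\alpha)=0\ \text{ for all }h\in I\quad\Longrightarrow\quad\alpha\in\Omega^1_k .
\end{equation}
Indeed, $I$ is the intersection of $k$ with an open subgroup of the ad\`eles containing $k_{w_0}$. By adelic duality its annihilator is the sum of $\Omega^1_k$ and a compact group of adelic differentials with $w_0$-component zero.

By strong approximation there is $f\in k$, integral outside $S\cup\{w_0\}$, such that $\chi_f$ has the required localizations on $S$. Consider the functional
\[
\lambda_f:N^s\to\F_p,\qquad(m_i)\mapsto\sum_i\res_{w_0}f\omega_i(m_i).
\]
It vanishes on $(N^\Gamma)^s$. To see this, let $m\in N^\Gamma$. The global class $\delta_{\chi_f}(m)$ lies in every $\calL_w$. So it is orthogonal to $\omega_i$ at all $w\ne w_0$, and hence at $w_0$, where $\delta_0(m)$ is unramified.

For $h\in I$ the functional $\lambda_h$ also vanishes on $(N^\Gamma)^s$, by the residue theorem. By (i) and \eqref{eq:serre}, the common kernel of these $\lambda_h$ is exactly $(N^\Gamma)^s$. So after changing $f$ by an element of $I$ we may assume $\lambda_f=0$. Put $I_0=\{h\in I:\lambda_h=0\}$. By Lemma~\ref{lem:conditions}, for each character $\chi_{f+h}$ with $h\in I_0$, every $\omega_i$ is orthogonal to $\calL_w$ at every place $w$.

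For $\xi\in\Xi$ define
\[
\mu_\xi:I_0\to\F_p^s,\qquad h\mapsto\big(\res_{w_0}h\,\omega_i(x_\xi)\big)_i .
\]
This map is surjective. Otherwise there are $j_i\in\F_p$, not all zero, and $m_i\in N$ such that $\alpha=\sum\omega_i(j_ix_\xi+m_i)$ satisfies the hypothesis of \eqref{eq:serre}. Then $\alpha$ is $\Gamma$-invariant, so (i) gives $j_i\xi(\sigma)+\sigma m_i-m_i=0$ for all $i$ and $\sigma$. This contradicts $\xi\neq0$.

\smallskip
\emph{Step 4: comparing two twists.} We claim that if $\xi\in\Xi$ is both $\chi_{f+h_1}$-liftable and $\chi_{f+h_2}$-liftable, with $h_1,h_2\in I_0$, then $\mu_\xi(h_1-h_2)=0$. The proposition follows from this claim. Indeed, each $\xi$ then excludes at most one coset of a subgroup of index $p^s$ in $I_0$, and fewer than $p^s$ such cosets cannot cover $I_0$.

Put $h=h_1-h_2$ and $x=x_\xi$, and let $\theta^p-\theta=h$. Represent the two lifts by cocycles $c_1,c_2$ with $\pi c_1=\pi c_2=\xi$. Their difference $b=c_1-c_2$ takes values in $N$, and \eqref{eq:action} gives
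\[
b(\sigma\sigma')=b(\sigma)+\sigma b(\sigma')+\chi_h(\sigma)\,\sigma\xi(\sigma').
\]
So $b+\theta\xi$ is a cocycle with values in $D$, and $b(\sigma)+\theta\xi(\sigma)=\sigma z-z$ for some $z\in D$. Applying $\varphi-1$ shows that
\[
d:=\varphi z-z-hx
\]
lies in $D^\Gamma$. We compute $\langle d,\omega_i\rangle_w$ at each place.

Let $w\notin S\cup\{w_0\}$. Inertia acts trivially on both modules, and $c_1,c_2$ are unramified. So $b$ and $\xi$ vanish on inertia, which therefore fixes $z$. The element $hx$ is integral, so it lies in the image of $\varphi-1$ over the maximal unramified extension. Hence the class of $d$ is unramified and $\langle d,\omega_i\rangle_w=0$.

Let $w\in S$. Then $\theta=\theta'+j$, with $j\in\F_p$ and $\theta'\in k_w$ of valuation at least $\nu$. On $\Gamma_w$ the element $z'=z-\theta'x$ satisfies
\[
\sigma z'-z'=b(\sigma)+j\xi(\sigma),\qquad\varphi z'-z'=d-\theta'^{\,p}d_\xi .
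\]
By the choice of $\nu$, the class of $d$ is that of $b+j\xi$. The two twists coincide over $k_w$, so $c_1-c_2\in\calK_w$ and $b\in\calL_w$. Also $\xi\in\pi\calK_w\subset\calL_w$. Hence $\langle d,\omega_i\rangle_w=0$.

Finally let $w=w_0$. The cocycle $\xi$ vanishes on $\Gamma_{w_0}$. So $c_1$ and $c_2$ restrict to cocycles with values in $N$, each lying in the group $\calL_{w_0}$ of its own twist. Their difference $b$ is therefore orthogonal to $\omega_i$. It is represented by $\varphi z-z=d+hx$, so
\[
\langle d,\omega_i\rangle_{w_0}=-\res_{w_0}h\,\omega_i(x).
\]
The residue theorem for $\omega_i(d)$ now gives $\mu_\xi(h)=0$. This proves the claim, and with it Proposition~\ref{prop:selmer} and Theorem~\ref{thm:twist}.
\end{proof}

\end{document}
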